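\documentclass[11pt,reqno,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
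\newcommand{\goa}{\mathfrak{a}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title[Fourier Positivity on Split Tori]{Fourier Positivity for Spherical Functions:\\ Split Tori by Reduction to Rank One}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Bj\"orklund, Liu, Yu and Zhang that a unitary principal series spherical function on a semisimple group over a local field has strictly positive Fourier transform on a maximal split torus. The proof applies to every non-zero continuous bi-\(K\)-invariant positive definite function which is integrable on the torus, and so confirms their conjecture for maximal split tori.

The main step is to show that the zero set of the Fourier transform is invariant under translation along each simple root. This follows from the Cauchy--Schwarz inequality and an elementary inversion formula in one variable. The same argument extends their exponential lower bound from \(\SL_n\) to all semisimple groups.
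\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Restrictions to split tori}

Let \(G\) be a semisimple group over a local field, with maximal compact subgroup \(K\), and let \(\psi\) be a continuous bi-\(K\)-invariant positive definite function on \(G\). If \(\psi\) is integrable on a closed abelian subgroup, then its Fourier transform on that subgroup is continuous and non-negative. One would like to know whether it can vanish. For example, when \(\psi\) is the correlation function of a \(K\)-invariant observable of mean zero on a homogeneous space, the value at the trivial character is the variance in the central limit theorem of \cite{BG}.

\subsection*{The conjecture and earlier work}

Bj\"orklund, Liu, Yu and Zhang \cite{BLYZ} conjectured that the Fourier transform has no zeros when the subgroup is non-compact. They proved this for a maximal split torus and the spherical functions of the unitary principal series. For \(\SL_n\), they compute the transform recursively from Rankin--Selberg periods and a Plancherel expansion for the restriction from \(\GL_n\) to \(\GL_{n-1}\). For general \(G\), they construct a full-rank subgroup of type \(\mathrm A\), case by case, and decompose the restriction of the principal series to it. We know of no other proof.

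The proof given here uses no spectral decomposition on a non-abelian group and no classification of root systems. It also uses no result from \cite{BLYZ}.

\subsection*{Notation and statement of results}

Let \(F\) be a local field, let \(G\) be the group of \(F\)-points of a connected semisimple linear algebraic \(F\)-group, and let \(A<G\) be a maximal \(F\)-split torus. We take \(K\) as usual in the theory of spherical functions. Thus, if \(F\) is Archimedean, \(K\) is the fixed group of a Cartan involution preserving \(A\). If \(F\) is non-Archimedean, \(K\) is the stabilizer of a special point in the apartment of \(A\); see Remark~\ref{rem:special}.

As in \cite{BLYZ}, Fourier transforms are taken on \(\sA=A/(A\cap K)\). Its unitary characters are parametrized by \(\mu\in i\goa^*\), where \(\goa^*=X^*(A)\otimes\bR\). We write \(\widehat\psi(\mu)\) for the Fourier transform of \(\psi|_\sA\).

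\begin{maintheorem}\label{thm:A}
Let \(\psi\neq0\) be a continuous bi-\(K\)-invariant positive definite function on \(G\) with \(\psi|_\sA\in L^1(\sA)\). Then \(\widehat\psi(\mu)>0\) for every \(\mu\in i\goa^*\).
\end{maintheorem}

The spherical functions \(\phi_\lambda\), \(\lambda\in i\goa^*\), of the unitary principal series are integrable on \(\sA\) by Harish-Chandra's estimate \eqref{eq:HC}. Hence we recover \cite[Theorem A]{BLYZ}.

\begin{corollary}\label{cor:principal}
For all \(\lambda,\mu\in i\goa^*\) one has \(\widehat\phi_\lambda(\mu)>0\).
\end{corollary}

Theorem~\ref{thm:A} also covers the complementary series spherical functions which are integrable on \(\sA\). These were left open in \cite{BLYZ}.

\subsection*{Lower bounds}

The proof can be made quantitative. Fix a norm on \(i\goa^*\).

\begin{maintheorem}\label{thm:B}
There are constants \(C,D>0\) such that
\[
\widehat\phi_\lambda(\mu)\geq Ce^{-D(\|\lambda\|+\|\mu\|)}
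\qquad\text{for all }\lambda,\mu\in i\goa^*.
\]
If \(F\) is non-Archimedean, then \(\widehat\phi_\lambda(\mu)\geq C\).
\end{maintheorem}

For \(G=\SL_n(F)\), this is the lower bound in \cite[Theorem B]{BLYZ}. That theorem also contains the recursive formula mentioned above, which we neither use nor reprove.

\subsection*{Some comments on the proof}

Suppose that \(\widehat\psi(\mu)=0\). By the Cauchy--Schwarz inequality, the left translates of \(\psi\) also have vanishing Fourier transform at \(\mu\). We use translates by the rank one subgroup of a simple root \(\alpha\), and integrate first over the kernel of \(\alpha\). What remains is a radial function on a tree or on the hyperbolic plane whose integrals along geodesics, weighted by a character, vanish. Such a function is zero. Hence \(\widehat\psi\) vanishes on the whole line \(\mu+i\bR\alpha\). The simple roots span \(\goa^*\), so \(\widehat\psi\) vanishes identically, which is impossible.

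The ingredients have familiar sources. The rank one step is a weighted, radial form of the inversion of the X-ray transform. We invert it by composing with a companion Abel-type kernel, which is Cormack's method \cite{Co}; see \cite{Ku} for hyperbolic space and \cite{BCCP} for trees. For the trivial character, the rank one statement is akin to the theorem of Guillemin and Kazhdan \cite{GK} that a non-zero smooth function on a closed negatively curved surface is not a coboundary for the geodesic flow. Restriction to root subgroups is a standard tool for bounding matrix coefficients \cite{Oh}, and combining moves in different directions is reminiscent of Lafforgue's proof of strong property (T) \cite{La}. Our contribution is to apply these ideas to the zero set of \(\widehat\psi\).

Theorem~\ref{thm:A} is proved in Sections~\ref{sec:prelim} and~\ref{sec:zeros}. Section~\ref{sec:lower} is needed only for Theorem~\ref{thm:B}.

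\section{Preliminaries}\label{sec:prelim}

\subsection{Split tori and spherical functions}

We realize \(\sA\) as a subgroup of \(A\). If \(F\) is Archimedean, it consists of the elements on which all algebraic characters are positive. Otherwise we fix a uniformizer \(\varpi\) and take \(\sA=\{\xi(\varpi):\xi\in X_*(A)\}\). In both cases \(A=\sA\times(A\cap K)\), and \(\sA\) is stable under the Weyl group.

Put \(\goa=X_*(A)\otimes\bR\), and define \(H_A:\sA\to\goa\) by \(e^{\langle\beta,H_A(a)\rangle}=|\beta(a)|\) for \(\beta\in X^*(A)\). In the Archimedean case we use the ordinary absolute value, so that \(H_A\) is the logarithm. Every unitary character of \(\sA\) has the form \(\chi_\mu(a)=e^{\mu(H_A(a))}\) with \(\mu\in i\goa^*\). We set
\[
\widehat\psi(\mu)=\int_\sA\psi(a)\overline{\chi_\mu(a)}\,da,
\qquad
\|\psi\|_1=\int_\sA|\psi(a)|\,da.
\]

For \(\lambda\in i\goa^*\), the spherical function \(\phi_\lambda\) is positive definite, and \(|\phi_\lambda|\leq\phi_0\). On the positive chamber, \(\phi_0(a)\) is at most \(e^{-\rho(H_A(a))}\) times a polynomial in \(\|H_A(a)\|\), where \(\rho\) is the half sum of the positive roots with multiplicities; see \cite[Theorem 4.5.3]{Wa} and \cite[Lemme II.1.1]{Wp}. Since \(G\) is semisimple, there are therefore \(C,\varepsilon>0\) such that
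\begin{equation}\label{eq:HC}
|\phi_\lambda(a)|\leq Ce^{-\varepsilon\|H_A(a)\|}
\qquad(a\in\sA,\ \lambda\in i\goa^*).
\end{equation}

\subsection{Translates of positive definite functions}

From now on \(\psi\) is as in Theorem~\ref{thm:A}.

\begin{lemma}\label{lem:CS}
Let \(g\in G\), and suppose that \(a\mapsto\psi(ga)\) and \(a\mapsto\psi(gag^{-1})\) are integrable on \(\sA\). Then
\[
\left|\int_\sA\psi(ga)\overline{\chi_\mu(a)}\,da\right|^2
\leq\widehat\psi(\mu)\int_\sA|\psi(gag^{-1})|\,da.
\]
\end{lemma}

\begin{proof}
Write \(\psi(x)=\langle\pi(x)v,v\rangle\) with \(\pi\) unitary, and put \(v_c=cv+\pi(g^{-1})v\) for \(c\in\bC\). The function
\[
a\longmapsto\langle\pi(a)v_c,v_c\rangle
=|c|^2\psi(a)+c\,\psi(ga)+\overline{c\,\psi(ga^{-1})}+\psi(gag^{-1})
\]
is positive definite and integrable on \(\sA\), so its Fourier transform at \(\mu\) is non-negative. If \(R\) denotes the integral on the left side of the lemma, we obtain
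\[
|c|^2\widehat\psi(\mu)+2\operatorname{Re}(cR)+\int_\sA|\psi(gag^{-1})|\,da\geq0
\]
for all \(c\). This is equivalent to the claim.
\end{proof}

\section{Zeros of the Fourier transform}\label{sec:zeros}

The main step is the following proposition.

\begin{proposition}\label{prop:line}
Let \(\alpha\) be a simple root of \(A\) in \(G\). If \(\widehat\psi(\mu)=0\), then \(\widehat\psi(\mu+is\alpha)=0\) for every \(s\in\bR\).
\end{proposition}

Fix \(\alpha\) and \(\mu\), and let \(Z=\{z\in\sA:\alpha(z)=1\}\). This group centralizes the root groups of \(\pm\alpha\). Below we choose a homomorphism \(t\mapsto a_t\), defined on \(\bZ\) or on \(\bR\), such that \(\sA=\{a_t\}\times Z\). We write \(da=dt\,dz\) and put
\[
\Psi(t)=\int_Z\psi(a_tz)\overline{\chi_\mu(z)}\,dz.
\]
Then \(\Psi\) is integrable. Since \(\chi_{is\alpha}\) is trivial on \(Z\), the number \(\widehat\psi(\mu+is\alpha)\) is a value of the Fourier transform of \(\Psi\). It therefore suffices to show that \(\widehat\psi(\mu)=0\) implies \(\Psi=0\).

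\subsection{The non-Archimedean case}

The special point fixed by \(K\) determines valuations \(\omega_\beta:U_\beta\to\bR\cup\{\infty\}\) on the root groups. We use the following basic properties, for \(\beta=\pm\alpha\); see \cite[\S6.2]{BT1}, \cite[\S5.1]{BT2} and \cite[\S\S1.4, 1.9, 2.1]{Ti}.
\begin{enumerate}
\item[(i)] Each set \(\{\omega_\beta\geq k\}\) is a subgroup, and it lies in \(K\) if \(k\geq0\).
\item[(ii)] \(\omega_\beta(aua^{-1})=\omega_\beta(u)+\val\beta(a)\) for \(a\in A\) and \(u\in U_\beta\).
\item[(iii)] There exists \(u\in U_\alpha\) with \(\omega_\alpha(u)=0\). Every such \(u\) can be written as \(u'mu''\), where \(u',u''\in U_{-\alpha}\) have valuation \(0\), and \(m\in K\) normalizes \(A\) and acts on it as the reflection \(w\) in \(\alpha\).
\end{enumerate}
For \(\SL_2\), property (iii) is the identity
\[
\begin{pmatrix}1&1\\0&1\end{pmatrix}
=\begin{pmatrix}1&0\\1&1\end{pmatrix}
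\begin{pmatrix}0&1\\-1&0\end{pmatrix}
\begin{pmatrix}1&0\\1&1\end{pmatrix}.
\]

Let \(\sA_+=\{a\in\sA:|\alpha(a)|\geq1\}\). For \(a\in\sA\), put \(a^+=a\) if \(a\in\sA_+\), and \(a^+=w(a)\) otherwise.

\begin{lemma}\label{lem:fold}
Let \(b\in\sA_+\), let \(u\in U_\alpha\) have valuation \(0\), and put \(g=bu\). Then
\begin{equation}\label{eq:fold}
\psi(ga)=\psi(ba^+)\qquad(a\in\sA).
\end{equation}
Moreover, \(\psi(ga)\) and \(\psi(gag^{-1})\) are summable over \(a\in\sA\).
\end{lemma}

\begin{proof}
If \(a\in\sA_+\), then \(ga=ba\,(a^{-1}ua)\in baK\) by (i) and (ii). Otherwise, (i)--(iii) give
\[
ga=(bu'b^{-1})\cdot b\,w(a)\cdot m\,(a^{-1}u''a)\in Kb\,w(a)K.
\]
This proves \eqref{eq:fold}, and shows that \(\psi(ga)\) is summable.

If \(a\in Z\), then \(gag^{-1}=a\). If \(|\alpha(a)|>1\), then \(gag^{-1}=ba\,u_1b^{-1}\), where \(u_1=(a^{-1}ua)u^{-1}\) has valuation \(0\) by (i) and (ii). So \eqref{eq:fold} gives \(\psi(gag^{-1})=\psi(ba\,(b^{-1})^+)\), which is summable in \(a\). The terms with \(|\alpha(a)|<1\) are the complex conjugates of these.
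\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:line} for non-Archimedean \(F\)]
Choose \(a_1\in\sA_+\) generating the infinite cyclic group \(\sA/Z\), and put \(a_n=a_1^n\). Suppose that \(\widehat\psi(\mu)=0\). By Lemmas~\ref{lem:CS} and~\ref{lem:fold},
\[
R(j):=\sum_{a\in\sA}\psi(a_ja^+)\overline{\chi_\mu(a)}=0
\qquad(j\geq0).
\]
The group \(\sA\) is the disjoint union of \(Z\) and the cosets \(a_nZ\) and \(w(a_n)Z\) with \(n\geq1\), and \(w\) fixes \(Z\) pointwise. Hence, with \(x=\overline{\chi_\mu(a_1)}\) and \(y=\overline{\chi_\mu(w(a_1))}\),
\[
R(j)=\Psi(j)+\sum_{n\geq1}(x^n+y^n)\Psi(j+n).
\]
The power series identity \((1-xT)(1-yT)\big(1+\sum_{n\geq1}(x^n+y^n)T^n\big)=1-xyT^2\) now yields
\[
\Psi(j)-xy\,\Psi(j+2)=R(j)-(x+y)R(j+1)+xy\,R(j+2)=0.
\]
Since \(|xy|=1\) and \(\Psi\) is summable, \(\Psi(j)=0\) for all \(j\geq0\). Finally, \(\psi(w(a))=\psi(a)\) and \(w(a_j)\in a_{-j}Z\), so \(|\Psi(-j)|=|\Psi(j)|\). Thus \(\Psi=0\).
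\end{proof}

\subsection{The Archimedean case}

The recurrence above is replaced by an Abel-type inversion formula. For \(f\in L^1(0,\infty)\) and \(\tau\in\bR\), put
\[
\cR_\tau f(y)=\int_0^\infty f(y+\log\cosh t)\cos(\tau t)\,dt,
\qquad
V(y)=\int_y^\infty f(\sigma)\cos\big(\tau(\sigma-y)\big)\,d\sigma.
\]

\begin{lemma}\label{lem:Abel}
The integral \(\cR_\tau f(y)\) converges absolutely for almost every \(y>0\). Moreover,
\begin{align}
V(y)&=\frac2\pi\int_0^{\pi/2}\cR_\tau f(y-\log\cos\theta)\cosh(\tau\theta)\,d\theta
&&\text{for all }y\geq0,\label{eq:Abel}\\
f(y)&=-V'(y)+\int_y^\infty\tau^2V(\sigma)\,d\sigma
&&\text{for almost all }y>0,\label{eq:recover}
\end{align}
where the last integral may be improper.
\end{lemma}

\begin{proof}
Let \(\kappa_\tau\) be the image of the signed measure \(\cos(\tau t)\cosh(\tau\theta)\,dt\,d\theta\) on \((0,\infty)\times(0,\frac\pi2)\) under the map \((t,\theta)\mapsto\log\cosh t-\log\cos\theta\). Its Laplace transform at \(x>0\) converges absolutely. It is the product of the two classical beta integrals \cite[5.12.7 and 5.12.5]{DLMF}
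\[
\int_0^\infty\frac{\cos(\tau t)}{\cosh^xt}\,dt
=\frac{2^{x-2}\,|\Gamma(\frac{x+i\tau}2)|^2}{\Gamma(x)},
\qquad
\int_0^{\pi/2}\cos^x\theta\,\cosh(\tau\theta)\,d\theta
=\frac{\pi\,\Gamma(x+1)}{2^{x+1}|\Gamma(1+\frac{x+i\tau}2)|^2}.
\]
This product equals \(\frac\pi2\,x/(x^2+\tau^2)\). By uniqueness of Laplace transforms, \(d\kappa_\tau(\sigma)=\frac\pi2\cos(\tau\sigma)\,d\sigma\). In particular, the case \(\tau=0\) gives
\[
\int_0^{\pi/2}\!\!\int_0^\infty|f(y+\log\cosh t-\log\cos\theta)|\,dt\,d\theta
=\frac\pi2\int_y^\infty|f|<\infty.
\]
This proves the first assertion. It also allows us to integrate \(f(y+\cdot)\) against \(\kappa_\tau\) by Fubini's theorem, which gives \eqref{eq:Abel}.

Let \(S(y)\) be defined like \(V(y)\), with the sine in place of the cosine. Both functions are locally absolutely continuous and tend to \(0\) at infinity. They satisfy \(V'=-f+\tau S\) and \(S'=-\tau V\), and \eqref{eq:recover} follows.
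\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:line} for Archimedean \(F\)]
Regard \(G\) as a real linear Lie group. An \(\mathfrak{sl}_2\)-triple for \(\alpha\) which is compatible with the Cartan involution \cite[Proposition 6.52]{Kn} integrates to a homomorphism \(\iota:\SL_2(\bR)\to G\). Its image commutes with \(Z\), it maps \(\SO(2)\) into \(K\), and the elements
\[
a_t=\iota\big(\diag(e^{t/2},e^{-t/2})\big)
\]
lie in \(\sA\) and satisfy \(\alpha(a_t)=e^t\). The singular value decomposition in \(\SL_2(\bR)\) gives
\begin{equation}\label{eq:svd}
\psi(\iota(h)z)=\psi(a_dz)
\qquad\text{whenever}\quad z\in Z\ \text{ and }\ 2\cosh d=\operatorname{tr}(h^{\mathrm t}h).
\end{equation}
In particular, \(\Psi\) is even, and so is \(\Psi_0(t)=\int_Z|\psi(a_tz)|\,dz\). Define \(f\) and \(f_0\) by
\[
f(\log\cosh t)=\Psi(t),\qquad f_0(\log\cosh t)=\Psi_0(t).
\]
Both lie in \(L^1(0,\infty)\), since \(\log\cosh t\) has derivative at most \(1\). Let \(\tau\in\bR\) be given by \(\chi_\mu(a_t)=e^{i\tau t}\).

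For \(r\geq0\), put
\[
g_r=\iota\begin{pmatrix}\cosh\frac r2&\sinh\frac r2\\[2pt] \sinh\frac r2&\cosh\frac r2\end{pmatrix},
\qquad y=\log\cosh r.
\]
Multiplying matrices, we find that the number \(d\geq0\) in \eqref{eq:svd} is given by
\[
\cosh d=\cosh r\cosh t\quad\text{for }g_ra_t,
\qquad
\sinh\tfrac d2=\cosh r\,\big|\sinh\tfrac t2\big|\quad\text{for }g_ra_tg_r^{-1}.
\]
By the first formula,
\[
\int_\sA|\psi(g_ra)|\,da=2\cR_0f_0(y),
\qquad
\int_\sA\psi(g_ra)\overline{\chi_\mu(a)}\,da=2\cR_\tau f(y).
\]
The second equality holds whenever \(\cR_0f_0(y)<\infty\), hence for almost every \(y\) by Lemma~\ref{lem:Abel}. In the formula for \(g_ra_tg_r^{-1}\) we have \(\cosh\frac d2\leq\cosh r\cosh\frac t2\), and therefore \(\partial d/\partial t\geq1\) for \(t>0\). A change of variables gives \(\int_\sA|\psi(g_rag_r^{-1})|\,da\leq\|\psi\|_1\).

Lemma~\ref{lem:CS} now shows that \(4|\cR_\tau f|^2\leq\|\psi\|_1\widehat\psi(\mu)\) almost everywhere. By \eqref{eq:Abel},
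\begin{equation}\label{eq:V}
|V(y)|\leq e^{\pi|\tau|/2}\big(\|\psi\|_1\,\widehat\psi(\mu)\big)^{1/2}
\qquad(y\geq0).
\end{equation}
If \(\widehat\psi(\mu)=0\), then \(V=0\). By \eqref{eq:recover}, \(f\) and \(\Psi\) vanish almost everywhere.
\end{proof}

\subsection{Strict positivity}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Since \(\psi|_\sA\) is positive definite, \(\widehat\psi\geq0\). Suppose that \(\widehat\psi\) has a zero. As \(G\) is semisimple, the simple roots form a basis of \(\goa^*\). Applying Proposition~\ref{prop:line} once for each simple root, we find that \(\widehat\psi\) vanishes identically. Hence the continuous function \(\psi|_\sA\) is zero. But \(|\psi|\leq\psi(e)\), so \(\psi=0\), a contradiction.
\end{proof}

\begin{remark}\label{rem:special}
In \cite{BLYZ}, \(K\) is described by the decompositions \(G=KA^+K=KAN\). The usual convention that \(K\) is special has to be understood there as well, since these decompositions alone do not imply Corollary~\ref{cor:principal}. Let \(G=\PGL_2(F)\) with \(F\) non-Archimedean, let \(a=\diag(\varpi,1)\), and let \(o\) be the standard vertex of the tree. The stabilizer \(K'\) of the unoriented edge \(\{o,ao\}\) is a non-special maximal compact subgroup for which both decompositions hold. If \(v\) is the unit vector of a unitary principal series \(\pi_\lambda\) fixed by the stabilizer of \(o\), then \(v+\pi_\lambda(a)v\) is non-zero and \(K'\)-fixed. Its matrix coefficient has Fourier transform \(|1+\chi_\mu(a)|^2\,\widehat\phi_\lambda(\mu)\), which vanishes when \(\chi_\mu(a)=-1\).
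\end{remark}

\section{Lower bounds}\label{sec:lower}

Throughout this section \(C,D,\varepsilon\) are positive constants which do not depend on the spectral parameters and may change from line to line. In the Archimedean case we need a quantitative form of Proposition~\ref{prop:line}.

\begin{lemma}\label{lem:step}
Let \(F\) be Archimedean and let \(\alpha\) be a simple root. For \(\lambda,\mu\in i\goa^*\) and \(\mu'\in\mu+i\bR\alpha\),
\[
\widehat\phi_\lambda(\mu')\leq Ce^{D(\|\mu\|+\|\mu'\|)}\,\widehat\phi_\lambda(\mu)^{1/4}.
\]
\end{lemma}

\begin{proof}
We use the notation of Section~\ref{sec:zeros} with \(\psi=\phi_\lambda\), and write \(\chi_{\mu'}(a_t)=e^{i\tau't}\). By \eqref{eq:HC}, we have \(\|\psi\|_1\leq C\), the function \(f\) is continuous, and \(|f(y)|+|V(y)|\leq Ce^{-\varepsilon y}\). Taking the geometric mean with \eqref{eq:V} gives
\begin{equation}\label{eq:Vdecay}
|V(y)|\leq Ce^{\pi|\tau|/4}\,\widehat\psi(\mu)^{1/4}e^{-\varepsilon y/2}.
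\end{equation}

Put \(y(t)=\log\cosh t\), \(p(t)=\cos(\tau't)-\cos(\tau t)\) and \(q(t)=p(t)\coth t\). Then \(q\) is bounded and \(q(0+)=0\). We also have \(|q'|\leq C(1+\tau^2+\tau'^2)\), because
\[
|p(t)|\leq\tfrac12(\tau^2+\tau'^2)t^2,
\qquad
|p'(t)|\leq\min\big(|\tau|+|\tau'|,\,(\tau^2+\tau'^2)t\big).
\]
Since \(\Psi\) is even and \(y'(t)=\tanh t\), formula \eqref{eq:recover} and an integration by parts give
\begin{align*}
\widehat\psi(\mu')-\widehat\psi(\mu)
&=2\int_0^\infty f(y(t))\,p(t)\,dt\\
&=2\int_0^\infty\Big(q'(t)V(y(t))+\tau^2p(t)\int_{y(t)}^\infty V(\sigma)\,d\sigma\Big)\,dt.
\end{align*}
By \eqref{eq:Vdecay} and the bound \(y(t)\geq t-\log2\), this is at most \(C(1+\tau^2+\tau'^2)e^{\pi|\tau|/4}\widehat\psi(\mu)^{1/4}\). As \(\widehat\psi(\mu)\leq C\), the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
If \(F\) is non-Archimedean, then \(\widehat\phi_\lambda(\mu)\) is jointly continuous by \eqref{eq:HC}, and both parameters range over compact tori. So Corollary~\ref{cor:principal} gives a positive lower bound.

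Let \(F\) be Archimedean, and put \(\ell=\dim\goa\). Any \(\mu,\nu\in i\goa^*\) are joined by \(\ell\) steps along the simple roots, through points of norm at most \(C(\|\mu\|+\|\nu\|)\). Hence Lemma~\ref{lem:step} yields
\begin{equation}\label{eq:chain}
\widehat\phi_\lambda(\nu)\leq Ce^{D(\|\mu\|+\|\nu\|)}\,\widehat\phi_\lambda(\mu)^{4^{-\ell}}.
\end{equation}

It remains to find a point \(\nu\) at which \(\widehat\phi_\lambda\) is not too small. We have
\[
|\phi_\lambda(\exp X)-1|\leq C(1+\|\lambda\|)\|X\|\qquad(X\in\goa).
\]
For \(\|X\|\geq1\) this holds because \(|\phi_\lambda|\leq1\). For \(\|X\|\leq1\) it follows from the formula \(\phi_\lambda(g)=\int_Ke^{(\lambda-\rho)(H(gk))}\,dk\), since the Iwasawa projection \(H\) is smooth and vanishes on \(K\).

Fix a Schwartz function \(h\) on \(\goa\) of integral \(1\) whose Fourier transform is supported in the unit ball. Let \(T=B(1+\|\lambda\|)\), with \(B\) a sufficiently large constant. The last estimate, Parseval's formula and \eqref{eq:chain} give, in turn,
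\begin{align*}
\frac12&\leq\left|\int_\goa\phi_\lambda(\exp X)\,T^\ell h(TX)\,dX\right|\\
&\leq CT^\ell\sup_{\|\nu\|\leq T}\widehat\phi_\lambda(\nu)
\leq Ce^{D(\|\lambda\|+\|\mu\|)}\,\widehat\phi_\lambda(\mu)^{4^{-\ell}}.
\end{align*}
Raising this to the power \(4^\ell\) completes the proof.
\end{proof}

\end{document}
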